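\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsthm, stmaryrd}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\mubar}{\overline{\mu}}
\newcommand{\ol}{\overline}
\newcommand{\br}[2]{\llbracket #1, #2 \rrbracket}

\begin{document}

\title{A short proof of the Hodge decomposition \\ for nearly K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the formula $\Delta_d = \Delta_{\del-\delbar} + \Delta_{\mu} + \Delta_{\mubar}$ on a nearly K\"ahler manifold, and hence of the decomposition of harmonic forms by type in the compact case. These results are due to Verbitsky in dimension six, and to Albanese, Karigiannis, Mart\'in-Merch\'an, and Milivojevi\'c in general. We compute the commutator of $d^*$ with the Lefschetz operator directly from the definition of a nearly K\"ahler structure. The formula then follows from $(d^*)^2 = 0$ by comparing bi-degrees.
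\end{abstract}

\tableofcontents

\section{Introduction} \label{sec:intro}

An almost Hermitian manifold is nearly K\"ahler when the covariant derivative of its fundamental form $\omega$ is a $3$-form~\cite{Gray}. Examples include $S^6$ and the twistor spaces of positive quaternionic-K\"ahler manifolds. (See~\cite{Nagy} for the structure theory.) Unless such a manifold is K\"ahler, $\omega$ is not closed and the almost complex structure is not integrable, so the exterior derivative has four components, $d = \mu + \del + \delbar + \mubar$.

A good part of K\"ahler Hodge theory survives nonetheless. For strict nearly K\"ahler $6$-manifolds, Verbitsky~\cite{Verbitsky} discovered the formula
\begin{equation} \label{eqn:main}
\Delta_d = \Delta_{\del-\delbar} + \Delta_{\mu} + \Delta_{\mubar},
\end{equation}
and deduced that in the compact case the $(p,q)$-components of a harmonic form are harmonic. Foscolo~\cite[Section 3]{Foscolo} gave another proof of this last fact, also specific to dimension six. Albanese--Karigiannis--Mart\'in-Merch\'an--Milivojevi\'c~\cite[Theorem 5.1]{AKMM} then proved both statements in every dimension.

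The proof in~\cite{AKMM}, which is modelled on Verbitsky's, has two stages. The first establishes the nearly K\"ahler identities, which compute $[d^*,L]$ for the Lefschetz operator $L$. The second determines the cross terms of $\Delta_d$ one at a time. To do so, it writes $\mu$ as a commutator of $L^*$ with multiplication by a $(3,0)$-form, and then applies the graded Jacobi identity repeatedly.

The main observation of the present paper is that the second stage can be bypassed. Since $(d^*)^2=0$, the operator $[d^*,L]$ anticommutes with $d^*$. This one relation, combined with its adjoint and sorted by bi-degree, gives exactly the three cancellations needed for~\eqref{eqn:main}. We also shorten the first stage, replacing the theory of algebraic order and the computations with the Nijenhuis tensor by an evaluation on pairs of vectors of pure type.

The anticommutation relation itself is classical. It is the usual way to see that $\del$ and $\delbar^*$ anticommute on a K\"ahler manifold, it is familiar in Poisson geometry~\cite{Brylinski}, and it is applied to the single component $\mubar$ in the proof of~\cite[Proposition 4.2]{AKMM}. Closest in spirit to our argument is the almost K\"ahler case, where de~Bartolomeis--Tomassini~\cite{dBT} and Cirici--Wilson~\cite[Proposition 3.3]{CW} obtain relations among the cross terms from the K\"ahler identities and $d^2=0$.

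Section~\ref{sec:prelim} fixes notation. We prove the nearly K\"ahler identities in Section~\ref{sec:nk-id}, the three cancellations in Section~\ref{sec:consequences}, and the main theorem in Section~\ref{sec:hodge}. Section~\ref{sec:conclusion} compares the argument with the earlier one. No result of~\cite{AKMM} or~\cite{Verbitsky} is assumed.

\section{Preliminaries} \label{sec:prelim}

This section contains only conventions and textbook facts. Manifolds have no boundary, forms are complex-valued, and tensors are extended complex-multilinearly.

\subsection{Operators on forms}

Let $(M,g)$ be a Riemannian manifold with Levi-Civita connection $\nabla$. We write $P^*$ for the formal adjoint of a differential operator $P$ with respect to the Hermitian $L^2$ product on compactly supported forms. For operators $P$, $R$ of odd degree, set
$$ \br{P}{R} = PR + RP, \qquad \Delta_P = \br{P^*}{P}. $$
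Then $\br{P^*}{R}^* = \br{R^*}{P}$. Ordinary commutators are denoted by $[\,\cdot\,,\cdot\,]$. An operator is \emph{real} if it commutes with complex conjugation.

An \emph{odd derivation} is a differential operator $P$ of odd degree such that $P(\alpha\wedge\beta) = P\alpha\wedge\beta + (-1)^{k}\alpha\wedge P\beta$ whenever $\alpha$ is a $k$-form. Functions and $1$-forms generate all forms locally, so two odd derivations that agree on these are equal.

Given a local orthonormal frame $(e_j)$, write $\nabla_j$ for $\nabla_{e_j}$ and $\iota_j$ for contraction with $e_j$. We use the standard formulas
$$ d^* = -\sum_j \iota_j \nabla_j, \qquad d\alpha(X,Y) = (\nabla_X\alpha)(Y) - (\nabla_Y\alpha)(X) \quad \text{for a $1$-form $\alpha$}. $$

\subsection{Nearly K\"ahler manifolds}

Let $(M,g,J)$ be almost Hermitian, and put $\omega(X,Y) = g(JX,Y)$ and $L\beta = \omega\wedge\beta$. A vector $X$ has type $(1,0)$ if $JX = iX$, and type $(0,1)$ if $JX=-iX$. The components $\mu$, $\del$, $\delbar$, $\mubar$ of $d$ are those of bi-degree $(2,-1)$, $(1,0)$, $(0,1)$, $(-1,2)$. Each is an odd derivation, by comparison of bi-degrees in the Leibniz rule for $d$, and conjugation exchanges $\mu$ with $\mubar$ and $\del$ with $\delbar$. Forms of different types are orthogonal, so passing to the adjoint changes the sign of the bi-degree.

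\begin{defn}
We call $(M,g,J)$ \emph{nearly K\"ahler} if $(\nabla_XJ)Y$ is skew-symmetric in $X$ and $Y$. Equivalently, the tensor $(\nabla_X\omega)(Y,Z) = g((\nabla_XJ)Y,Z)$ is skew-symmetric in all three arguments.
\end{defn}

\section{Nearly K\"ahler identities} \label{sec:nk-id}

The following statement is~\cite[Theorem 3.2]{AKMM}. Our proof starts from the same frame expansion of $d^*$, but applies it to forms of every degree, which shows at once that $[d^*,L]$ is a derivation. (For such commutators with an arbitrary form in place of $\omega$, see De Nicola--Yudin~\cite{DY}.)

\begin{thm} \label{thm:nk-id}
On any nearly K\"ahler manifold,
$$ [d^*,L] = iQ, \qquad \text{where} \quad Q = 2\mu + \del - \delbar - 2\mubar. $$
\end{thm}
\begin{proof}
Put $D = [d^*,L]$. Skew-symmetry gives $\iota_j\nabla_j\omega = 0$, so for every form $\beta$,
\begin{equation} \label{eqn:D}
\begin{aligned}
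D\beta &= -\sum_j \iota_j\big(\nabla_j\omega\wedge\beta + \omega\wedge\nabla_j\beta\big) + \omega\wedge\sum_j\iota_j\nabla_j\beta \\
&= -\sum_j (\iota_j\omega)\wedge\nabla_j\beta - \sum_j (\nabla_j\omega)\wedge\iota_j\beta.
\end{aligned}
\end{equation}
The Leibniz rules for $\nabla_j$ and $\iota_j$ show that each term in the last line is an odd derivation in $\beta$. Thus $D$ and $iQ$ are both real odd derivations, and it is enough to compare them on functions and on $(0,1)$-forms.

Note that $(\iota_j\omega)(X) = -g(e_j,JX)$. For a function $f$, equation~\eqref{eqn:D} therefore gives $(Df)(X) = df(JX)$. That is, $Df = i\del f - i\delbar f = iQf$.

Now let $\alpha$ be a $(0,1)$-form, and put $B(X,Y) = \alpha((\nabla_XJ)Y)$. Since $(\nabla_j\omega)(X,Y) = g((\nabla_XJ)Y,e_j)$ by skew-symmetry, equation~\eqref{eqn:D} reads
\begin{equation} \label{eqn:D-alpha}
(D\alpha)(X,Y) = (\nabla_{JX}\alpha)(Y) - (\nabla_{JY}\alpha)(X) - B(X,Y).
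\end{equation}
Differentiating $\alpha\circ(J+i) = 0$, and then using $B(X,Y) = -B(Y,X)$, we find
\begin{equation} \label{eqn:B}
B(X,Y) = -(\nabla_X\alpha)(JY+iY) = (\nabla_Y\alpha)(JX+iX).
\end{equation}
Take $X$, $Y$ of pure type, and write $a = (\nabla_X\alpha)(Y)$ and $b = (\nabla_Y\alpha)(X)$, so that $d\alpha(X,Y) = a-b$. Equations~\eqref{eqn:B} and~\eqref{eqn:D-alpha} give the last two columns of the following table.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{cc|c|l}
\text{type of } X & \text{type of } Y & B(X,Y) & (D\alpha)(X,Y) \\ \hline
(1,0) & (1,0) & -2ia = 2ib & ia - ib + 2ia = 2i(a-b) \\
(1,0) & (0,1) & 0 = 2ib & ia + ib = i(a-b) \\
(0,1) & (0,1) & 0 & -ia + ib = -i(a-b)
\end{array}
$$
The parts of $d\alpha$ of type $(2,0)$, $(1,1)$, and $(0,2)$ are $\mu\alpha$, $\del\alpha$, and $\delbar\alpha$, while $\mubar\alpha = 0$. Hence $D\alpha = 2i\mu\alpha + i\del\alpha - i\delbar\alpha = iQ\alpha$.
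\end{proof}

\section{A consequence of the nearly K\"ahler identities} \label{sec:consequences}

Number the components of $d$, and their coefficients in $Q$, as
$$ (d_1,d_2,d_3,d_4) = (\mu,\del,\delbar,\mubar), \qquad (c_1,c_2,c_3,c_4) = (2,1,-1,-2). $$
Then $\Delta_d$ is the sum of the operators $\br{d_r^*}{d_s}$, and $\br{d_r^*}{d_s}$ has bi-degree $(r-s,s-r)$. The next proposition is all that we need to know about them.

\begin{prop} \label{prop:cancel}
On any nearly K\"ahler manifold, the following three operators vanish:
\begin{align*}
A_1 &= \br{\del^*}{\mu} + 2\br{\delbar^*}{\del} + \br{\mubar^*}{\delbar}, \\
A_2 &= \br{\delbar^*}{\mu} + \br{\mubar^*}{\del}, \\
A_3 &= \br{\mubar^*}{\mu}.
\end{align*}
\end{prop}
\begin{proof}
Since $(d^*)^2=0$, we have $\br{d^*}{[d^*,L]} = -d^*Ld^* + d^*Ld^* = 0$. By Theorem~\ref{thm:nk-id}, this relation and its adjoint say that
\begin{equation} \label{eqn:key}
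\br{d^*}{Q} = 0, \qquad \br{Q^*}{d} = 0.
\end{equation}
Subtracting the second from the first gives
$$ \sum_{r,s}(c_s - c_r)\br{d_r^*}{d_s} = 0. $$
The coefficients $c_s-c_r$ are $1,2,1$ for $r-s=1$, they are $3,3$ for $r-s=2$, and the coefficient is $4$ for $r-s=3$. So the components of this equation of bi-degree $(1,-1)$, $(2,-2)$, and $(3,-3)$ are $A_1=0$, $3A_2=0$, and $4A_3=0$.
\end{proof}

\section{Hodge decomposition} \label{sec:hodge}

We can now prove the main theorem of~\cite{AKMM}. Once the Laplacian formula is known, the statements for compact manifolds follow by integration by parts, as in~\cite{Verbitsky, AKMM}. Let $\mathcal{H}^k(M,\C)$ and $\mathcal{H}^{p,q}(M)$ denote the kernels of $\Delta_d$ on $k$-forms and on $(p,q)$-forms, respectively.

\begin{thm} \label{thm:hodge}
Every nearly K\"ahler manifold $(M,g,J)$ satisfies
$$ \Delta_d = \Delta_{\del-\delbar} + \Delta_{\mu} + \Delta_{\mubar}. $$
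When $M$ is compact, the following also hold, with all kernels taken on $k$-forms:
\begin{enumerate}
\item[(a)] $\mathcal{H}^k(M,\C)$ is the common kernel of $\mu$, $\del$, $\delbar$, $\mubar$, $\mu^*$, $\del^*$, $\delbar^*$, $\mubar^*$;
\item[(b)] $\mathcal{H}^k(M,\C)$ is the common kernel of $\Delta_{\mu}$, $\Delta_{\del}$, $\Delta_{\delbar}$, $\Delta_{\mubar}$;
\item[(c)] $\mathcal{H}^k(M,\C) = \bigoplus_{p+q=k}\mathcal{H}^{p,q}(M)$;
\item[(d)] $\mathcal{H}^{q,p}(M) = \ol{\mathcal{H}^{p,q}(M)}$.
\end{enumerate}
Consequently, for compact $M$ the Betti number $b^k$ is even whenever $k$ is odd.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:cancel},
$$ \sum_{r>s}\br{d_r^*}{d_s} = A_1 + A_2 + A_3 - \br{\delbar^*}{\del} = -\br{\delbar^*}{\del}. $$
Taking adjoints, the sum over $r<s$ is $-\br{\del^*}{\delbar}$. Adding the terms with $r=s$, we get
$$ \Delta_d = \big(\Delta_{\del} + \Delta_{\delbar} - \br{\delbar^*}{\del} - \br{\del^*}{\delbar}\big) + \Delta_{\mu} + \Delta_{\mubar} = \Delta_{\del-\delbar} + \Delta_{\mu} + \Delta_{\mubar}. $$

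Suppose that $M$ is compact. For each differential operator $P$ of odd degree we then have
\begin{equation} \label{eqn:parts}
\langle\Delta_P\alpha,\alpha\rangle_{L^2} = \|P\alpha\|^2 + \|P^*\alpha\|^2.
\end{equation}
If $\Delta_d\alpha=0$, then~\eqref{eqn:parts}, applied to both sides of the formula just proved, shows that $\alpha$ is annihilated by $d$, $\del-\delbar$, $\mu$, $\mubar$ and by their adjoints. Since $\del+\delbar = d-\mu-\mubar$, it is annihilated by all eight operators in (a). Conversely, a form in their common kernel is closed and coclosed, hence harmonic. This proves (a), and (b) is equivalent to (a) by~\eqref{eqn:parts}.

The four Laplacians in (b) preserve type, which gives (c). Part (d) holds because $\Delta_d$ is real. Finally, for odd $k$, the Hodge theorem together with (c) and (d) gives $b^k = 2\sum_{p<k/2}\dim\mathcal{H}^{p,k-p}(M)$.
\end{proof}

\begin{rmk}
Although we did not need them, the individual relations of~\cite[Proposition 4.2]{AKMM} are also contained in~\eqref{eqn:key}. In bi-degrees $(2,-2)$ and $(1,-1)$, the two equations there read
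\begin{align*}
2\br{\delbar^*}{\mu} + \br{\mubar^*}{\del} &= 0, & \br{\delbar^*}{\mu} + 2\br{\mubar^*}{\del} &= 0, \\
2\br{\del^*}{\mu} + \br{\delbar^*}{\del} - \br{\mubar^*}{\delbar} &= 0, & \br{\del^*}{\mu} - \br{\delbar^*}{\del} - 2\br{\mubar^*}{\delbar} &= 0.
\end{align*}
Hence $\br{\delbar^*}{\mu} = \br{\mubar^*}{\del} = 0$ and $\br{\del^*}{\mu} = \br{\mubar^*}{\delbar} = -\br{\delbar^*}{\del}$. These relations and $A_3=0$, together with their adjoints, make up that proposition. In bi-degree $(0,0)$, equation~\eqref{eqn:key} is the identity $\Delta_{\del}-\Delta_{\delbar} = -2(\Delta_{\mu}-\Delta_{\mubar})$ from~\cite[Proposition 4.3]{AKMM}.
\end{rmk}

\section{Summary and discussion} \label{sec:conclusion}

The proof above uses the nearly K\"ahler condition only to compute $[d^*,L]$. In~\cite{AKMM}, that computation relies on Verbitsky's results on algebraic order (Propositions 2.2 and 2.3 there), on formulas involving the Nijenhuis tensor (Lemma 2.6), and on a frame expression for $d^c$ (Lemma 3.1). Here these are replaced by equations~\eqref{eqn:D} and~\eqref{eqn:B}.

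The passage from $[d^*,L]$ to the Laplacian formula in~\cite{AKMM} goes through the $\mathfrak{sl}_2$ relation for $[L,L^*]$, the torsion operator (Proposition 3.5), the commutators with multiplication by the components of $d\omega$ (Lemma 4.1), and the individual cross terms (Proposition 4.2). Here all of this is replaced by the subtraction in Proposition~\ref{prop:cancel}. In particular, we never need to know the type of $d\omega$. Multiplication by the components of $d\omega$ does still enter the vanishing criterion~\cite[Corollary 5.2]{AKMM}, a separate result which we have not revisited.

The argument also shows where the value of the coefficient of $\mu$ matters. Suppose that an almost Hermitian manifold satisfies $[d^*,L] = i(t\mu+\del-\delbar-t\mubar)$ for a real constant $t$. The same subtraction gives a relation of bi-degree $(1,-1)$ with coefficients $t-1$, $2$, $t-1$. These are proportional to the coefficients $1$, $2$, $1$ required by~\eqref{eqn:main} only for the nearly K\"ahler value $t=2$. Almost K\"ahler manifolds have $t=-1$ by~\cite[Proposition 3.1]{CW}, and for them the Hodge decomposition can indeed fail, since the Kodaira--Thurston manifold has $b^1=3$.

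\end{document}
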